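\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\makeatletter
\let\c@equation=\c@thm
\makeatother
\renewcommand{\theequation}{\thethm}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\newcommand{\GH}{\mathcal{GH}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
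\newcommand{\bZ}{\mathbb Z}

\title{$G_\infty$-structures on Moore spectra via divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Stahlhauer's theorem that $G_\infty$-ring structures on the global Moore spectrum of a torsion-free ring correspond to power operations on its zeroth homotopy groups. The obstructions to realizing the algebra lie in groups which are divisible and of finite exponent, and which therefore vanish. The argument involves no passage to a limit, and it removes the countability hypothesis from the theorem.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The purpose of this article is to give a short proof of the algebraic classification of $G_\infty$-ring structures on Moore spectra, due to Stahlhauer \cite{St}. Our proof also extends this classification from countable torsion-free rings to all torsion-free rings.

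A $G_\infty$-ring spectrum is an algebra over the derived symmetric algebra monad $\bG$ on the global homotopy category of Schwede \cite{Sch}. The notion was introduced in \cite{St} as a global counterpart of the $H_\infty$-ring spectra of \cite{BMMS}. The zeroth equivariant homotopy groups of a $G_\infty$-ring spectrum form a global power functor, and one may ask how much of the ring spectrum this algebraic object remembers. For Moore spectra of torsion-free rings, it remembers everything. The non-equivariant question was studied by Singer \cite{Si}, as recounted in \cite{St}. Moreover, an unpublished theorem of Krause, reported in \cite{Sz}, identifies $H_\infty$-structures on the Moore spectrum of a flat ring with the $\hat\delta$-structures of \cite{CNY}. For the global statement, we know of no proof other than the original one.

\paragraph{Results}
Let $\bA=\upi_0(\bS)$ be the Burnside ring global functor. A global power functor $R$ is \emph{left-induced} if the multiplication map $\bA\otimes R(e)\to R$ is an isomorphism.

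\begin{thm*}[Theorem \ref{thm:main}]
The functor $\upi_0$ is an equivalence from the category of $G_\infty$-ring spectra which are global Moore spectra for torsion-free rings to the category of left-induced global power functors $R$ with $R(e)$ torsion-free.
\end{thm*}

Restricting to countable rings gives \cite[Theorem 3.14]{St}. As in that article, the main task is to control the morphisms out of $\bG X$ and $\bG\bG X$ for a Moore spectrum $X$.

\begin{thm*}[Theorem \ref{thm:morphisms}]
Let $X$ be a global Moore spectrum for a torsion-free group. Let $E$ be a connective spectrum whose higher homotopy groups at finite groups each have finite exponent. Then morphisms from $X$, $\bG X$ or $\bG\bG X$ to $E$ correspond bijectively to morphisms of global functors on $\upi_0$.
\end{thm*}

We represent $X$ by a finite-dimensional Moore space $M$, so that the obstruction groups become equivariant cohomology groups of the smash powers $M^{\wedge n}$. These groups have finite exponent because $M$ is finite-dimensional. They are $p$-divisible for every prime $p$ because a wedge of circles maps to $M$ by a mod $p$ homology isomorphism. Hence they are zero.

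The original proof instead uses Lazard's theorem to write a countable torsion-free group as a sequential colimit of free groups. It realizes this sequence by spectra, commutes $\bG$ with the colimit, and verifies a Mittag-Leffler condition in the resulting Milnor sequence. It then obtains the algebra structure from Beck's monadicity theorem, a comonadic description of global power functors and the calculus of mates. None of these steps is needed here. We share with that proof the use of Schwede's calculation of $\upi_0$ of a free ultra-commutative ring spectrum. We also use the equivariant Whitehead theorem, and the finiteness of the equivariant stable stems of finite groups in all positive degrees rather than only in degree one.

The idea of playing divisibility against a finite exponent is borrowed. It is the classical reason why $\Ext(B,C)=0$ for $B$ torsion-free and $C$ of finite exponent, and Stahlhauer uses it in this form for morphisms between two Moore spectra \cite[Lemma 3.6]{St}. Our wedge of circles realizes a $p$-basic subgroup in the sense of abelian group theory, see \cite{Fu}. The contribution of this article is to make this argument work for symmetric powers.

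\paragraph{Structure}
In Section \ref{sec:power}, we state the facts from global homotopy theory that we use and describe the functor $\upi_0$ on $G_\infty$-ring spectra. In Section \ref{sec:symmetric}, we prove the vanishing of the obstruction groups. In Section \ref{sec:moore}, we deduce the classification. We take definitions from \cite{St}, but rely on none of its results.

\section{Power operations on \texorpdfstring{$G_\infty$}{G-infinity}-ring spectra}\label{sec:power}

In this section, we fix notation and collect the necessary background from \cite{Sch}. We then characterize the power operations of a $G_\infty$-ring spectrum in Lemma \ref{lemma:operations}.

\subsubsection*{Orthogonal spectra and homotopy groups}

We write $\GH$ for the global homotopy category of orthogonal spectra, $[-,-]$ for its morphism groups, $E[k]$ for shifts, and $\GF$ for the category of global functors. A spectrum $E$ is \emph{connective} if the global functors $\upi_k(E)$ vanish for $k<0$.

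The connective spectra are the non-negative part of a t-structure on $\GH$, whose heart is equivalent to $\GF$ via $\upi_0$ \cite[Theorem 4.4.9]{Sch}. For connective $Z$ and $E$, the truncation triangle of $E$ thus gives an exact sequence
\begin{equation}\label{eq:truncation}
[Z,W]\longrightarrow [Z,E]\xrightarrow{\ \upi_0\ }\GF(\upi_0(Z),\upi_0(E))\longrightarrow [Z,W[1]].
\end{equation}
Here $W=\tau_{\geq 1}E$, so $\upi_k(W)$ is $\upi_k(E)$ for $k\geq 1$ and zero otherwise.

Let $G$ be a finite group and $V$ a faithful $G$-representation. The semifree spectrum on a based $G$-space $A$ is $F_{G,V}A=\mathbf O(V,-)\wedge_G A$. The functor $F_{G,V}$ preserves homotopies, wedges and mapping cones. If $V\neq 0$ and $A$ is a based $G$-CW complex, then $F_{G,V}A$ is \emph{positively flat}, that is, cofibrant in the positive global model structure. For $K\leq G$, the spectrum $F_{G,V}(G/K_+\wedge S^V)\cong F_{K,V}S^V$ is the suspension spectrum of a global classifying space of $K$. By \cite[Theorem 4.4.3]{Sch}, we therefore have
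\begin{equation}\label{eq:representability}
[F_{G,V}(G/K_+\wedge S^V),E]\cong \pi_0^K(E).
\end{equation}
We abbreviate $F_{e,\bR}$ to $F_\bR$. The spectrum $F_\bR S^1$ is globally equivalent to $\bS$ \cite[Theorem 4.1.29]{Sch}. For a based space $M$ and a subgroup $G\leq\Sigma_n$, the formula for smash products of free spectra \cite[Remark C.11]{Sch} gives an isomorphism
\begin{equation}\label{eq:powers}
(F_\bR M)^{\wedge n}/G\cong F_{G,\bR^n}(M^{\wedge n}),
\end{equation}
where $G$ permutes the coordinates of $\bR^n$ and the factors of $M^{\wedge n}$.

\subsubsection*{Free algebras and power operations}

The functor $\bP X=\bigvee_{m\geq 0}\bP^mX$, with $\bP^mX=X^{\wedge m}/\Sigma_m$, is left Quillen from the positive global model structure to ultra-commutative ring spectra \cite[Theorem 5.4.3]{Sch}. The derived adjunction defines a monad $(\bG,\mu,\eta)$ on $\GH$, with $\bG X=\bP X$ for positively flat $X$. A \emph{$G_\infty$-ring spectrum} is an algebra $(E,\zeta\colon \bG E\to E)$ over this monad.

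A \emph{global power functor} is a global functor $R$ with commutative ring structures on the groups $R(K)$ and maps $P^m\colon R(K)\to R(\Sigma_m\wr K)$, subject to a list of identities \cite[Definition 5.1.6]{Sch}. The functor $\upi_0$ takes ultra-commutative ring spectra to global power functors \cite[Theorem 5.1.11]{Sch}. In particular, $\upi_0(\bG X)$ is a global power functor, and $\mu$ and all morphisms $\bG f$ induce morphisms of global power functors.

\begin{thm}[{\cite[Theorem 5.4.11]{Sch}}]\label{thm:free}
Let $X$ be connective. Then $\bG X$ is connective. For every global power functor $R$, each morphism of global functors $\upi_0(X)\to R$ extends along $\eta_*$ to a unique morphism of global power functors $\upi_0(\bG X)\to R$.
\end{thm}

\begin{lemma}\label{lemma:operations}
Let $(E,\zeta)$ be a $G_\infty$-ring spectrum. There is a unique global power functor structure on $\upi_0(E)$ for which $\zeta_*\colon\upi_0(\bG E)\to\upi_0(E)$ is a morphism of global power functors. It is natural in $(E,\zeta)$.
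\end{lemma}
\begin{proof}
Since $\zeta_*\eta_*=\id$, we are forced to define
\[
1=\zeta_*(1),\qquad x\cdot y=\zeta_*(\eta_*x\cdot\eta_*y),\qquad P^m(x)=\zeta_*P^m(\eta_*x).
\]
For a class $a$ in $\upi_0(\bG E)$, put $\tilde a=(\eta_{\bG E})_*a$. Then $\mu_*\tilde a=a$ and $(\bG\zeta)_*\tilde a=\eta_*\zeta_*a$, so
\[
\zeta_*P^m(a)=\zeta_*\mu_*P^m(\tilde a)=\zeta_*(\bG\zeta)_*P^m(\tilde a)=\zeta_*P^m(\eta_*\zeta_*a)=P^m(\zeta_*a).
\]
The same calculation with a product in place of $P^m$ shows that $\zeta_*$ is multiplicative. As $\zeta_*$ is surjective, the identities of a global power functor pass to $\upi_0(E)$. Naturality follows from the defining formulas.
\end{proof}

These formulas apply the structure map to the external products and external power operations, so they describe the same functor $\upi_0$ as \cite[Section 2.1]{St}.

\section{Symmetric powers of Moore spectra}\label{sec:symmetric}

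In this section, we calculate the morphisms out of the free algebras on a Moore spectrum. After choosing a model for Moore spectra, we prove a vanishing result for $G$-spaces in Proposition \ref{prop:vanishing}, and translate it to spectra in Theorem \ref{thm:morphisms}.

\subsection{A model for Moore spectra}

The forgetful functor from $\GH$ to the stable homotopy category $\SH$ has a left adjoint $L$, which is exact and preserves wedges and the sphere spectrum \cite[Theorem 4.5.1]{Sch}.

\begin{definition}
Let $B$ be an abelian group.
\begin{enumerate}[\itshape i)]
\item A \emph{(global) Moore spectrum} for $B$ is a spectrum isomorphic in $\GH$ to $LY$, where $Y\in\SH$ is connective with integral homology $B$ concentrated in degree $0$.
\item A \emph{Moore complex} for $B$ is a connected, finite-dimensional, based simplicial complex with reduced integral homology $B$ concentrated in degree $1$.
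\item A connective spectrum $E$ has \emph{bounded higher homotopy} if $\pi_k^K(E)$ has finite exponent for every finite group $K$ and every $k\geq 1$. The exponent may depend on $K$ and $k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:model}
Let $X$ be a Moore spectrum for a torsion-free abelian group $B$. Then $X\cong F_\bR M$ in $\GH$ for some Moore complex $M$ for $B$. Moreover, $X$ is connective with bounded higher homotopy, and $\upi_0(X)\cong\bA\otimes B$ as global functors.
\end{lemma}
\begin{proof}
Choose a free resolution $0\to\bZ[J]\to\bZ[I]\to B\to 0$. A non-equivariant Moore spectrum for $B$ is a cone of the corresponding morphism $\bigvee_J\bS\to\bigvee_I\bS$. Applying $L$, the same holds for $X$ in $\GH$. Let $M$ be obtained from $\bigvee_IS^1$ by attaching $2$-cells, indexed by $J$, along edge loops representing the images of the basis elements of $\bZ[J]$. After triangulation, $M$ is a Moore complex for $B$. Since $F_\bR S^1\cong\bS$ in $\GH$, the spectrum $F_\bR M$ is a cone of the same morphism as $X$.

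As $\Tor(-,B)=0$, the long exact homotopy sequence of this cone gives
\[
\upi_k(X)\cong\upi_k(\bS)\otimes B\qquad\text{for all }k\in\bZ.
\]
The sphere spectrum is connective. For finite $K$, the tom Dieck splitting \cite{tD} identifies $\pi_k^K(\bS)$ with a finite sum of groups $\pi_k(\Sigma^\infty_+B\Gamma)$ for finite groups $\Gamma$. For $k\geq 1$ these are finite by Serre's theorem \cite{Se}, so $\pi_k^K(X)$ has finite exponent.
\end{proof}

\subsection{Vanishing of the obstruction groups}

By a cohomology theory, we mean a reduced $\bZ$-graded cohomology theory on based $G$-CW complexes that takes wedges to products. Ordering the vertices of a Moore complex $M$ makes it the realization of a finite-dimensional simplicial set. Hence $M^{\wedge n}$ is a finite-dimensional based $\Sigma_n$-CW complex.

\begin{prop}\label{prop:vanishing}
Let $M$ be a Moore complex for a torsion-free abelian group $B$. Let $n\geq 0$, let $G\leq\Sigma_n$, and let $V=\bR^n$ be the permutation representation. Let $h^*$ be a cohomology theory such that, for every $K\leq G$, the group $h^k(G/K_+\wedge S^V)$ has finite exponent for all $k$ and is zero for $k\geq 0$. Then $h^k(M^{\wedge n})=0$ for all $k\geq 0$.
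\end{prop}
\begin{proof}
A divisible group of finite exponent is zero, so it suffices to establish these two properties.

\emph{Finite exponent.} Call a $G$-space $A$ bounded if each $h^k(A)$ has finite exponent. If two terms of a cofibre sequence are bounded, so is the third. We show that $G/K_+$ is bounded, by induction on the order of $K$. The $K$-space $S^V$ arises from $S^{V^K}$ by attaching finitely many cells whose isotropy groups are proper subgroups of $K$. Hence the bounded $G$-space $G/K_+\wedge S^V\cong G_+\wedge_KS^V$ arises from $G/K_+\wedge S^{V^K}$ by attaching finitely many cells with isotropy groups of smaller order. By induction, $G/K_+\wedge S^{V^K}$ is bounded. This is an iterated suspension of $G/K_+$, so $G/K_+$ is bounded as well.

Since $G$ has only finitely many subgroups, every wedge of spaces $G/K_+$ is bounded. Induction over the finitely many skeleta now shows that $M^{\wedge n}$ is bounded.

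\emph{Divisibility.} Fix a prime $p$. As $B$ is torsion-free, $\tilde H_*(M;\bF_p)$ is $B/p$, concentrated in degree $1$. Choose a set $T$ of based loops in $M$ representing a basis of $B/p$. They define a mod $p$ homology isomorphism $f\colon T_+\wedge S^1\to M$. Let $D$ be the mapping cone of the $G$-map
\[
f^{\wedge n}\colon (T^n)_+\wedge S^V\longrightarrow M^{\wedge n}.
\]
If $K\leq G$ has $d$ orbits on $\{1,\dots,n\}$, then the map induced by $f^{\wedge n}$ on $K$-fixed points is $f^{\wedge d}$. By the K\"unneth theorem, $\tilde H_*(D^K;\bF_p)=0$, so multiplication by $p$ is bijective on $\tilde H_*(D^K;\bZ)$.

Consider the self-map of $S^2\wedge D$ given by a degree $p$ map of $S^2$. On each fixed point space, it is an integral homology isomorphism of simply connected spaces, hence a weak equivalence. By the equivariant Whitehead theorem \cite[Chapter I.3]{May}, it is a $G$-homotopy equivalence. Thus multiplication by $p$ is bijective on $h^*(D)$.

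The source of $f^{\wedge n}$ is a wedge of spaces $G/K_+\wedge S^V$, one for each orbit of $T^n$. For $k\geq 0$, we therefore have an exact sequence
\[
h^k(D)\longrightarrow h^k(M^{\wedge n})\longrightarrow h^k((T^n)_+\wedge S^V)=0.
\]
So $h^k(M^{\wedge n})$ is a quotient of a $p$-divisible group. As $p$ was arbitrary, it is divisible.
\end{proof}

\begin{thm}\label{thm:morphisms}
Let $X$ be a Moore spectrum for a torsion-free abelian group $B$, and let $E$ be a connective spectrum with bounded higher homotopy. If $Z$ is one of $X$, $\bG X$ and $\bG\bG X$, then the map
\[
\upi_0\colon [Z,E]\longrightarrow\GF(\upi_0(Z),\upi_0(E))
\]
is bijective.
\end{thm}
\begin{proof}
Put $W=\tau_{\geq 1}E$, and call a spectrum $A$ acyclic if $[A,W[k]]=0$ for all $k\geq 0$. Wedges and retracts of acyclic spectra are acyclic. Since $Z$ is connective by Lemma \ref{lemma:model} and Theorem \ref{thm:free}, the sequence \eqref{eq:truncation} reduces us to showing that $Z$ is acyclic.

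We may assume that $X=F_\bR M$ for a Moore complex $M$. The summand $\bP^0X=\bS$ of $\bP X$ is not positively flat, and we make room for its replacement $F_\bR S^1$ by setting
\[
M'=M\vee S^1,\qquad X'=F_\bR M'=X\vee F_\bR S^1,\qquad Y=\bigvee_{m\geq 1}\bP^mX'.
\]
Then $X$ and $\bG X\cong F_\bR S^1\vee\bigvee_{m\geq 1}\bP^mX$ are retracts of $Y$, so $\bG\bG X$ is a retract of $\bG Y$. By \eqref{eq:powers}, the spectrum $Y$ is positively flat. Hence $\bG Y=\bP Y$, which also has $Y$ as a retract. It thus suffices to show that $\bP Y$ is acyclic.

Expanding the symmetric powers of a wedge, we obtain
\[
\bP Y\cong\bigvee_{(k_m)}\ \bigwedge_{m\geq 1}\bP^{k_m}\bP^mX',
\]
where $(k_m)$ runs through the finitely supported sequences of non-negative integers. The summand indexed by $(k_m)$ is $(X')^{\wedge n}/G$ for $n=\sum_m mk_m$ and $G=\prod_m\Sigma_{k_m}\wr\Sigma_m\leq\Sigma_n$. By \eqref{eq:powers}, it is isomorphic to $F_{G,V}((M')^{\wedge n})$ with $V=\bR^n$. Now
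\[
h^k(A)=[F_{G,V}A,W[k]]
\]
is a cohomology theory on based $G$-CW complexes, and $h^k(G/K_+\wedge S^V)\cong\pi_{-k}^K(W)$ by \eqref{eq:representability}. These groups have finite exponent and vanish for $k\geq 0$. Since $M'$ is a Moore complex for the torsion-free group $B\oplus\bZ$, Proposition \ref{prop:vanishing} shows that the summand is acyclic.
\end{proof}

\section{\texorpdfstring{$G_\infty$}{G-infinity}-structures on Moore spectra}\label{sec:moore}

In this section, we deduce the classification. Each equation that we have to verify is reduced to $\upi_0$ by Theorem \ref{thm:morphisms}, and is then checked on generators by Theorem \ref{thm:free}. We begin with morphisms, where the target need not be a Moore spectrum.

\begin{prop}\label{prop:fully_faithful}
Let $(X,\zeta)$ and $(E,\xi)$ be $G_\infty$-ring spectra. Suppose that $X$ is a Moore spectrum for a torsion-free group and that $E$ is connective with bounded higher homotopy. Then every morphism of global power functors $\varphi\colon\upi_0(X)\to\upi_0(E)$ is induced by a unique morphism of $G_\infty$-ring spectra.
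\end{prop}
\begin{proof}
By Theorem \ref{thm:morphisms}, there is a unique $f\in[X,E]$ with $f_*=\varphi$. By Lemma \ref{lemma:operations}, both $f\circ\zeta$ and $\xi\circ\bG f$ induce morphisms of global power functors $\upi_0(\bG X)\to\upi_0(E)$. Their composites with $\eta_*$ both equal $\varphi$, so they agree by Theorem \ref{thm:free}. Hence $f\circ\zeta=\xi\circ\bG f$ by Theorem \ref{thm:morphisms} for $Z=\bG X$.
\end{proof}

Let $G_\infty\textit{-Moore}^{\textup{torsion-free}}$ be the full subcategory of $G_\infty$-ring spectra whose underlying global homotopy type is a Moore spectrum for a torsion-free group. Let $\mathcal GlPow_{\mathrm{left}}^{\textup{torsion-free}}$ be the full subcategory of left-induced global power functors $R$ with $R(e)$ torsion-free.

\begin{thm}\label{thm:main}
The functor
\[
\upi_0\colon G_\infty\textit{-Moore}^{\textup{torsion-free}}\longrightarrow\mathcal GlPow_{\mathrm{left}}^{\textup{torsion-free}}
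\]
is an equivalence of categories. It restricts to an equivalence between the full subcategories of objects for which the rings $\pi_0^e(X)$ and $R(e)$, respectively, are countable.
\end{thm}
\begin{proof}
Let $X$ be an object of the source. Lemma \ref{lemma:model} provides an isomorphism of global functors $\bA\otimes\pi_0^e(X)\to\upi_0(X)$, which we may take to be the identity at the trivial group. Since $\bA$ represents evaluation at $e$, there is only one morphism with this property, namely the multiplication map. So $\upi_0(X)$ lies in the stated target. The functor is fully faithful by Proposition \ref{prop:fully_faithful}, which applies by Lemma \ref{lemma:model}.

For essential surjectivity, let $R$ be an object of the target, and let $X$ be a Moore spectrum for $R(e)$. We identify the global functors $\upi_0(X)\cong\bA\otimes R(e)\cong R$. By Theorem \ref{thm:free}, the identity of $R$ extends to a morphism of global power functors $\tau\colon\upi_0(\bG X)\to R$. By Theorem \ref{thm:morphisms}, there is a morphism $\zeta\colon\bG X\to X$ with $\zeta_*=\tau$.

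We check that $(X,\zeta)$ is a $\bG$-algebra. Since $\tau\eta_*=\id$, Theorem \ref{thm:morphisms} for $Z=X$ gives $\zeta\circ\eta_X=\id$. The two morphisms $\zeta\circ\mu$ and $\zeta\circ\bG\zeta$ induce morphisms of global power functors $\upi_0(\bG\bG X)\to R$, and
\[
\zeta\circ\mu\circ\eta_{\bG X}=\zeta=\zeta\circ\eta_X\circ\zeta=\zeta\circ\bG\zeta\circ\eta_{\bG X}.
\]
By Theorem \ref{thm:free} for the connective spectrum $\bG X$, they agree on $\upi_0$. Thus $\zeta\circ\mu=\zeta\circ\bG\zeta$ by Theorem \ref{thm:morphisms} for $Z=\bG\bG X$.

As $\zeta_*=\tau$ is a morphism of global power functors to $R$, the uniqueness in Lemma \ref{lemma:operations} shows that the structure induced by $\zeta$ on $\upi_0(X)$ is the given one on $R$. This proves the first assertion. The second follows because the equivalence preserves the ring at the trivial group.
\end{proof}

\begin{thebibliography}{10}

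\bibitem{BMMS}
R.~R. Bruner, J.~P. May, J.~E. McClure and M.~Steinberger.
\emph{$H_\infty$ ring spectra and their applications}.
Lecture Notes in Mathematics 1176, Springer, 1986.

\bibitem{CNY}
S.~Carmeli, T.~Nikolaus and A.~Yuan.
Maps between spherical group rings.
arXiv:2405.06448, 2024.

\bibitem{tD}
T.~tom Dieck.
Orbittypen und \"aquivariante Homologie II.
\emph{Arch. Math.} 26 (1975), 650--662.

\bibitem{Fu}
L.~Fuchs.
\emph{Infinite abelian groups, Vol.~I}.
Academic Press, 1970.

\bibitem{May}
J.~P. May.
\emph{Equivariant homotopy and cohomology theory}.
CBMS Regional Conference Series in Mathematics 91, American Mathematical Society, 1996.

\bibitem{Sch}
S.~Schwede.
\emph{Global homotopy theory}.
New Mathematical Monographs 34, Cambridge University Press, 2018. arXiv:1802.09382.

\bibitem{Se}
J.-P. Serre.
Groupes d'homotopie et classes de groupes ab\'eliens.
\emph{Ann. of Math.} 58 (1953), 258--294.

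\bibitem{Si}
J.~Singer.
\emph{\"Aquivariante $\lambda$-Ringe und kommutative Multiplikationen auf Moore-Spektren}.
PhD thesis, Universit\"at Bonn, 2007.

\bibitem{St}
M.~Stahlhauer.
$G_\infty$-ring spectra and Moore spectra for $\beta$-rings.
\emph{Algebr. Geom. Topol.} 23 (2023), 87--153. Numbering as in arXiv:2007.14304.

\bibitem{Sz}
R.~Szafarczyk.
An obstruction to lifting schemes to spectral schemes.
arXiv:2607.11853, 2026.

\end{thebibliography}

\end{document}
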